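# One cannot hear whether a billiard is ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that isospectral connected billiards can have different ergodic properties. Two plane stadia with complementary slits and mixed Dirichlet–Neumann walls have the same spectrum, although one is Bernoulli and the other is not ergodic. With Dirichlet walls only, we construct for every $k$ a family of mutually isospectral connected surfaces whose billiard flows have exactly $1,2,4,\dots,2^k$ ergodic components. Finally, we place scatterers in the plane cavities of Gordon, Webb and Wolpert so that they remain isospectral while their chaotic components have different volumes.

---

Kac's question, whether the spectrum of a drum determines its shape [1], was answered in the negative by Gordon, Webb and Wolpert [2]. Further pairs soon followed [3], and one pair was tested in microwave resonators [4]. Dhar, Madhusudana Rao, Udaya Shankar and Sridhar [5] then showed that this pair stays isospectral when a scatterer is placed in the same way in each of its seven triangles. Convex scatterers are expected to make the motion chaotic, and they concluded that isospectrality does not depend on the classical dynamics.

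That construction changes the dynamics of both cavities at once. It leaves open whether two cavities with the same spectrum can differ dynamically *from each other*. Transplantable plane cavities have the same lengths of periodic orbits [6]. Schueth [7] found isospectral eight-dimensional manifolds of which only one has an integrable geodesic flow, but neither flow is ergodic. A connected billiard can be isospectral to a disconnected one [8,9], which fails to be ergodic for a trivial reason. To our knowledge, no connected ergodic billiard has been shown to be isospectral to a connected non-ergodic one. We construct such pairs here, and we show that even the cavities of Ref. [5] can have non-isomorphic flows.

Isospectrality will always follow from transplantation, in the matrix form of Refs. [6,9]. Take $n$ copies of a tile $B$ and mark some geodesic pieces of its boundary, which we call *doors*. To each door $c$ assign a symmetric $n\times n$ matrix $A_c$ with one nonzero entry in each row. We put $(A_c)_{ij}=1$ if the copies $i\ne j$ are glued along $c$. We put $(A_c)_{ii}=-1$ or $+1$ if door $c$ of copy $i$ is a Dirichlet or a Neumann wall, respectively. All other walls are Dirichlet.

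A function on the resulting cavity is a vector $\psi=(\psi_1,\dots,\psi_n)$ of functions on $B$. The Laplacian belongs to the form $\int_B|\nabla\psi|^2$, defined for those $\psi\in H^1(B;\mathbb C^n)$ which satisfy $\psi=A_c\psi$ on each door $c$ and vanish on the rest of $\partial B$. Suppose that a second cavity has matrices $A'_c$ and that
$$
UA_c=A'_cU\qquad\text{for every door }c, \tag{1}
$$
with $U$ invertible. By polar decomposition we may take $U$ orthogonal. Then $\psi\mapsto U\psi$ maps one form domain onto the other and preserves both the norm and the form. The two spectra therefore agree, with multiplicities.

The classical motion has a similar description. A trajectory in the cavity is a billiard trajectory in $B$ together with a label $1,\dots,n$. At each hit on door $c$, the label changes by the permutation $P_c$ obtained from $A_c$ by dropping the signs. Throughout, the speed is one, volumes refer to normalized Liouville measure, and null sets are ignored.

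**Results:** We begin with an explicit plane example. Let $S$ be the stadium consisting of the points within unit distance of the segment $[-l,l]\times\{0\}$, where $l>0$. Divide its long axis into
$$
a=\{l<|x|<l+1,\ y=0\},\qquad b=\{|x|<l,\ y=0\}.
$$
Let $S_1$ be $S$ slit along $a$, and let $S_2$ be $S$ slit along $b$. Both are connected. In both, the upper faces of the slits are Neumann and all other walls are Dirichlet.

**Theorem 1.** *The cavities $S_1$ and $S_2$ are isospectral. The flow in $S_1$ is Bernoulli. The flow in $S_2$ has exactly two ergodic components, each Bernoulli and of volume $1/2$.*

*Proof.* Take the upper half of $S$ as the tile $B$, and put
$$
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Then $(A_a,A_b)$ is $(Z,X)$ for $S_1$ and $(X,Z)$ for $S_2$. Equation (1) holds with $U=(X+Z)/\sqrt2$, which is the transplantation of Levitin, Parnovski and Polterovich [8].

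For the dynamics we use the sense of circulation, familiar from track billiards [10]. Define $\sigma=\pm1$ on the phase space of $B$ as follows. For $|x|<l$ it is the sign of $-v_x$. In each quarter disc it is the sign of the angular momentum about the centre $(\pm l,0)$. The definitions agree on the lines $x=\pm l$, where that angular momentum is $-yv_x$.

Thus $\sigma$ is unchanged by free flight and by reflection at the arcs, at the top wall and at $b$. It changes sign at every reflection at $a$. If $N_a$ and $N_b$ count the hits on the two doors up to time $t$, then
$$
\sigma(t)=(-1)^{N_a}\sigma(0). \tag{2}
$$

Write the label as $\epsilon=\pm1$. Up to time $t$ it is multiplied by $(-1)^{N_a+N_b}$ in $S$, by $(-1)^{N_b}$ in $S_1$, and by $(-1)^{N_a}$ in $S_2$. By (2), the measure-preserving substitution $\epsilon\mapsto\sigma\epsilon$ turns the flow in $S_1$ into the flow in $S$. The same substitution turns the flow in $S_2$ into two uncoupled copies of the flow in $B$. The stadium flow is Bernoulli [11]. The flow in $B$ is a factor of it, and so is Bernoulli too [12]. ∎

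To work with Dirichlet walls alone, we need doors that mix the labels as much as their permutations allow. We shall find such doors on two plane tables, the stadium with $l=4$ and a corridor described later.

In both tables the orbits of interest meet the curved walls in infinitely many *runs*. A run is a maximal sequence of consecutive collisions with one circular or elliptic arc. All chords of a run are tangent to one caustic, a concentric circle or a confocal ellipse. Some length $\tau$ bounds the chords of the complete circles and ellipse, and successive runs are separated by paths longer than $3\tau$. We fix a straight piece of wall $W$ at distance greater than $\tau$ from the curved parts of the table. For the stadium, $\tau=2$ and $W=\{|x|<1,\ y=1\}$.

Follow an infinitesimal beam, unfolding the flat reflections. At a given collision with an arc, the distances $d$ and $d'$ to the incoming and outgoing foci obey the mirror equation $1/d+1/d'=\text{const}$. The beam tangent to the caustic has a focus inside every chord. A beam entering the run with $d\in[\tau,\infty]$ has a larger $d$ than the caustic beam, hence a smaller positive $d'$, and hence a larger $d$ at the next collision. It therefore focuses between successive collisions of the run, and again within $\tau$ after the last one. It reaches the next run with $2\tau<d<\infty$. This has two consequences:

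(i) The cone $d\in[\tau,\infty]$ is strictly invariant, so the Lyapunov exponents are nonzero by Wojtkowski's criterion [13].

(ii) A beam issuing from a point of $W$ never refocuses on $W$.

Write collisions as $z=(r,\theta)$, with $r$ the arclength and $\theta$ the angle to the normal, and let $f$ be the collision map. We call the sign of $\theta$ the *direction* of $z$.

**Lemma.** *Let $M$ be a set of positive measure of collisions on $W$, all with the same direction, and let $m\ge1$. There are disjoint closed intervals $I_1,\dots,I_m\subset W$ with the following property.*

*Let $\phi(z)$ be a permutation of a finite set $Y$ which is the identity unless $r(z)$ lies in some $I_i$, and which then depends only on $i$ and the direction of $z$. Let $\pi_i$ be its value on $I_i$ for the direction of $M$. Suppose that a measurable $Y$-valued function $F$, defined on an invariant set containing $M$, satisfies*
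$$
F(fz)=\phi(z)F(z). \tag{3}
$$
*Then on a set of positive measure $F(z)$ is fixed by all of $\pi_1,\dots,\pi_m$.*

*Proof.* We use quadrilaterals of stable and unstable curves, as in Brin's work on group extensions [14]. We count the perpendicular collisions on $W$ among the singularities of $f$.

By (i), the Pesin theory of Katok and Strelcyn [15] applies. The orbits considered form countably many ergodic components of positive measure. These are covered by countably many arbitrarily small *rectangles*, each contained in one component. A rectangle consists of the intersection points $z(\alpha,\beta)$ of a family of local stable curves $\alpha$ with a transverse family of local unstable curves $\beta$. It has the following properties.

- The curves of each family vary continuously in the $C^1$ sense.
- The invariant measure on the rectangle is equivalent to a product measure, whose factors are equivalent to length along the curves.
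- There are $C$ and $\lambda<1$ such that points on one stable curve satisfy $|f^nz-f^nz'|\le C\lambda^n|z-z'|$ for $n\ge0$, and their images are never separated by a singularity. The same holds on unstable curves for $f^{-n}$.

By (ii), for each $n\ne0$ the function $r(f^nz)-r(z)$ has a nonzero $\theta$-derivative at each of its zeros over $W$. Hence
$$
r(f^nz)\ne r(z)\quad\text{for all }n\ne0 \tag{4}
$$
for almost every collision $z$ on $W$. Also, at almost every such collision neither the stable nor the unstable direction has $dr=0$. Otherwise recurrence would give a beam focused on $W$ twice. We can therefore fix a small rectangle over $W$ which meets $M$ in positive measure, has the direction of $M$, and consists of graphs of bounded slope over $r$.

We first relate the values of $F$ along a curve. By Lusin's theorem, $F$ is uniformly continuous on a compact set filling more than two thirds of the ergodic component. By the ergodic theorem, any two typical orbits lie in this set simultaneously infinitely often. For typical $z,z'$ on one stable curve, it follows that $F(f^nz)=F(f^nz')$ for some large $n$. Equation (3) then gives
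$$
\phi(z)F(z)=\phi(z')F(z')\quad\text{if }\phi(f^nz)=\phi(f^nz')\text{ for all }n\ge1. \tag{5}
$$
Likewise, on one unstable curve,
$$
F(z)=F(z')\quad\text{if }\phi(f^nz)=\phi(f^nz')\text{ for all }n\le-1. \tag{6}
$$

A *configuration* is a choice of $\alpha_0,\dots,\alpha_m$ and $\beta_0,\dots,\beta_m$. With $z_{ij}=z(\alpha_i,\beta_j)$, it determines $m$ quadrilaterals $z_{00},z_{0i},z_{ii},z_{i0}$. Call it *good* for given intervals if two conditions hold:

(a) For each $i\ge1$, the point $z_{ii}$ lies over $I_i$, while $z_{00}$, $z_{0i}$ and $z_{i0}$ lie over none of the intervals.

(b) The $f^n$-images of the two ends of each side are not separated by an endpoint of an interval. Here $n\ge1$ for stable sides and $n\le-1$ for unstable sides.

For a good configuration of typical points, (5) and (6) give
$$
F(z_{ii})=F(z_{0i})=F(z_{00})=F(z_{i0})=\pi_iF(z_{ii}).
$$
So it suffices to find intervals for which the good configurations have positive measure. By Fubini's theorem, we need only find a positive measure of configurations, each of which is good for a positive Lebesgue measure of choices of the $2m$ endpoints.

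Fix a typical $z_{00}$ and measure $r$ from it. Parametrize the curves by $u=r(z(\alpha,\beta_0))$ and $v=r(z(\alpha_0,\beta))$. Zero is a density point of both parameter sets. By $C^1$ continuity,
$$
r(z(\alpha,\beta))=u+v+o(|u|+|v|).
$$
For small $\delta$, a positive measure of choices has $u_i$ and $v_i$ within $\delta/10$ of $(m+i)\delta$ for $i=1,\dots,m$. Then $r(z_{ii})$ is within $\delta/4$ of $r_i=2(m+i)\delta$. Choose the endpoints of $I_i$ in
$$
(r_i-\delta,\ r_i-\delta/2)\quad\text{and}\quad(r_i+\delta/2,\ r_i+\delta). \tag{7}
$$
The intervals are disjoint and (a) holds.

The $4m$ sides have length at most $C'\delta$, with $C'$ independent of $\delta$. Fix $N$ such that $4mCC'\lambda^N/(1-\lambda)<1/2$. By (4) and continuity, for small enough $\delta$ the images with $0<|n|<N$ stay away from all the intervals. The images with $|n|\ge N$ project onto a part of the wall of total length less than $\delta/2$. Each range in (7) has length $\delta/2$, so each endpoint has a positive measure of positions for which (b) holds. ∎

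**Results for Dirichlet walls:** We now remove the Neumann faces, at the price of leaving the plane.

**Theorem 2.** *For every $k\ge1$ there are compact connected surfaces $\Sigma_0,\dots,\Sigma_k$, with piecewise smooth boundary and the same Dirichlet spectrum, such that the billiard flow on $\Sigma_j$ has exactly $2^j$ ergodic components. The largest has volume $(3/4)^j$, and each has a positive Lyapunov exponent. The metrics are $C^{1,1}$, and they are flat outside some arbitrarily small spherical pieces.*

*Proof.* We first build a connection which couples waves but not rays. It uses the refocusing of great circles, as does Osserman's example of an ergodic geodesic flow on the sphere (see [16]).

On a sphere of small radius $\rho$, take the triangle bounded by the equator and two meridians $\pi/4$ apart. Glue its equatorial side to a segment of a straight wall, and call the result a *pocket*. The seam is geodesic from both sides, so the metric is $C^{1,1}$.

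Let a ray enter the pocket at a point $P$. After unfolding across the meridians, it follows half a great circle to the antipode of $P$. Its longitude changes monotonically by $\pi$, so it crosses four meridians, two of each kind. Folding back is the rotation by $\pi$ about the polar axis. This returns the ray to $P$ with its original tangential velocity and the opposite normal velocity. The pocket therefore acts exactly like the wall it replaces, apart from a delay $\pi\rho$. If one meridian is made a door, every ray hits it exactly twice and leaves with its label unchanged.

The tile is the stadium with $l=4$, with $k$ pockets on its bottom wall. Its doors are one meridian of each pocket and the $3k$ intervals on the top wall given by the Lemma. Take $4^k$ copies, labelled by $\{1,2,3,4\}^k$.

For a pair $\{a,b\}\subset\{1,2,3,4\}$, the matrix
$$
E_{ab}=(e_a+e_b)(e_a+e_b)^T-I
$$
glues $a$ to $b$ and gives the other two copies Dirichlet walls. Let $J$ be the $4\times4$ matrix of ones. The matrix $U_0=J/2-I$ is orthogonal and sends $e_a+e_b$ to $e_c+e_d$, where $\{c,d\}$ is the complementary pair. Hence $U_0E_{ab}=E_{cd}U_0$. This is the star–triangle exchange found among Herbrich's four-tile examples [9].

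Divide the doors into $k$ groups, each with three intervals and one pocket. The $t$-th group acts on the $t$-th coordinate of the label by one of the patterns in Table I, and as the identity on the other tensor factors.

*Table I. The two gluing patterns, which $U_0$ intertwines.*

| Pattern | Three intervals | Pocket |
|---|---|---|
| star | $E_{14},\ E_{24},\ E_{34}$ | $E_{23}$ |
| triangle | $E_{23},\ E_{13},\ E_{12}$ | $E_{14}$ |

Let $\Sigma_j$ use the triangle for $t\le j$ and the star for $t>j$. Each pattern, with its pocket, connects all four values of the coordinate, so $\Sigma_j$ is connected. Equation (1) holds between $\Sigma_0$ and $\Sigma_j$ with $U=U_0^{\otimes j}\otimes I$.

The flow on $\Sigma_j$ is a suspension, with bounded return time, over the collision map of the ordinary stadium together with the label. Its Lyapunov exponent is thus positive. Only the intervals change the label. Their permutations have $2^j$ orbits, obtained by choosing $\{1,2,3\}$ or $\{4\}$ for each $t\le j$. Each orbit $O$ gives an invariant set of volume $|O|/4^k$.

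It remains to show that this set is ergodic. Given an invariant subset, let $F(z)\subset O$ be its set of labels over the collision $z$. Then $F$ satisfies (3), with $Y$ the set of subsets of $O$. The cardinality of $F(z)$ is constant because the stadium is ergodic. By the Lemma, on a set of positive measure $F(z)$ is invariant under all the permutations, and so is empty or equal to $O$. The invariant subset is therefore null or of full measure. ∎

**Results for the seven-triangle cavities:** We return to the plane cavities $\mathcal C_1$ and $\mathcal C_2$ of Refs. [4,5].

**Theorem 3.** *Scatterers and thin walls can be placed in the same way in every triangle of $\mathcal C_1$ and $\mathcal C_2$ so that the resulting connected plane cavities are isospectral, for both Dirichlet and Neumann conditions, but their billiard flows are not isomorphic. The sum of the squared volumes of the ergodic components is strictly larger for $\mathcal C_2$.*

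*Proof.* Take the triangle with vertices $(0,0)$, $(1,0)$, $(1,1)$. Call its hypotenuse $h$, its horizontal side $q$ and its vertical side $p$. The gluings are listed in Table II.

*Table II. Permutations of the seven triangles.*

| | $p$ | $q$ | $h$ | $qhq$ | Orbit sizes of $\langle h,qhq\rangle$ |
|---|---|---|---|---|---|
| $\mathcal C_1$ | (23)(57) | (34)(56) | (12)(45) | (12)(36) | 2, 2, 2, 1 |
| $\mathcal C_2$ | (12)(56) | (24)(67) | (23)(45) | (25)(34) | 4, 1, 1, 1 |

Assign to the labels $1,\dots,7$ of $\mathcal C_2$ the triples $127,135,234,146,256,367,457$ of labels of $\mathcal C_1$. This assignment respects $p$, $q$ and $h$. Any two triples share exactly one element, so their incidence matrix is invertible. It gives the usual Neumann transplantation [3].

Both gluing graphs are trees. Colour adjacent triangles with opposite signs, and let $D$ be the diagonal matrix of these signs. The Dirichlet matrices are then
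$$
A_c=-DP_cD, \tag{8}
$$
so (1) holds for them too. As observed in Ref. [5], this remains true for any tile $B$ cut out of the triangle.

Our tile is a corridor of small width $w$, together with a side passage. The corridor follows, to within $O(w)$, the path
$$
(0.1,0)\to(0.1,0.1)\to(0.5,0.5)\to(0.5,0.1)\to(0.5,0.2)\to(0.7,0.2)\to(0.7,0).
$$
It is built as follows.

- Its straight pieces are rectangles. The first and last meet the side $q$ perpendicularly, and their ends form door $q$.
- The second piece has its outer wall on the hypotenuse. The middle half of this wall is $W$. Door $h$ will be a finite union of intervals in $W$, and the rest of this wall stays closed.
- The ordinary bends are circular sectors of radius $w$, centred at the inner corner.
- The reversal at $(0.5,0.1)$ is the lower half of an ellipse with horizontal major axis $4w$ and foci $2w$ apart. The descending piece joins the axis to the left of the foci, and the ascending piece joins it to the right.
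- The side passage is a polygon attached to the segment between the foci. It narrows, rises between the two pieces to height $0.3$, and turns right to end on the side $p$. That end is door $p$.

In an ellipse, either every chord of an orbit crosses the focal segment or none does. This is the property used in the Penrose room [17]. A ray from the side passage therefore returns to it. A ray from the corridor circulates around a confocal ellipse and continues along the corridor. So the phase space of $B$ splits into passage orbits and corridor orbits.

Passage orbits hit only door $p$, which is a double transposition in both cavities. These parts of the two flows are isomorphic.

For corridor orbits, let $\sigma=\pm1$ be the sense of travel along the corridor. As in Theorem 1, it changes exactly at hits on door $q$. Replace the label $i$ by $q(i)$ whenever $\sigma=-1$. The new label is unchanged at door $q$. At door $h$ it changes by $h$ if $\sigma=+1$ and by $qhq$ if $\sigma=-1$. In both cavities these two permutations generate an action of $V=\mathbb Z_2\times\mathbb Z_2$.

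For small $w$, the conditions preceding the Lemma hold with $\tau=4w$. The corridor orbits thus form countably many ergodic components $K$, each with positive volume $\mu(K)$ and a positive Lyapunov exponent.

Let $\chi_\pm(z)$ be $-1$ at a collision on door $h$ with $\sigma=\pm1$, and $+1$ otherwise. Put $\chi_0=\chi_+\chi_-$. These three functions correspond to the nontrivial characters of $V$. Call $\chi$ *trivial on $K$* if $F(fz)=\chi(z)F(z)$ has a measurable solution $F:K\to\{\pm1\}$. Let $V_K$ be the common kernel of the characters that are trivial on $K$. By the standard description of finite group extensions [18], the ergodic components over $K$ correspond to the orbits $O$ of $V_K$ on the labels, and have volumes $|O|\mu(K)/7$.

Every element of $V$ other than the identity is a double transposition in both cavities. So the orbit sizes agree unless $V_K=V$, in which case they are those of Table II. Their squares sum to $13$ for $\mathcal C_1$ and $19$ for $\mathcal C_2$. Let $\kappa$ denote the sum of the squared volumes of the ergodic components, which is an isomorphism invariant. Then
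$$
\kappa(\mathcal C_2)-\kappa(\mathcal C_1)=\frac{6}{49}\sum_{K:\,V_K=V}\mu(K)^2. \tag{9}
$$

It remains to choose door $h$ so that this sum is not empty. The flow in $B$ does not depend on that choice.

For small $w$, every traversal of the second straight piece at an angle greater than $\pi/8$ to its axis hits $W$. The other traversals carry a fraction $\sin(\pi/8)<1/2$ of the flux. The map from a forward traversal to the next backward one preserves flux. Hence some component $K$ contains a positive measure of collisions on $W$ in each direction.

For $\nu=+,-,0$, let $G_\nu$ be the family of finite unions of intervals in $W$ which, used as door $h$, make $\chi_\nu$ trivial on this $K$. Each $G_\nu$ is a group under symmetric difference $\triangle$.

Apply the Lemma with $Y=\{\pm1\}$, noting that the sign change has no fixed point. With $m=2$ and the collisions of $K$ having $\sigma=+1$, it gives intervals $I_1,I_2$ such that the group
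$$
H=\{\emptyset,\ I_1,\ I_2,\ I_1\cup I_2\}
$$
meets each of $G_+$ and $G_0$ only in $\emptyset$. With $m=1$ and $\sigma=-1$, it gives an interval $I_3\notin G_-$.

If some member of $H$ lies outside $G_-$, take it as the door. Otherwise the four sets $I_3\triangle L$, with $L\in H$, all lie outside $G_-$. At most one of them lies in $G_+$ and at most one in $G_0$, so take one of the others. In either case $V_K=V$, and (9) is positive. ∎

One may ask whether the cavities of Theorem 3 could be made to differ in ergodicity itself. No choice of scatterers achieves this. If a cavity is orientable, its gluing graph is bipartite, and for Dirichlet walls (8) holds. For two such cavities, (1) therefore yields an orthogonal matrix intertwining the permutations $P_c$ and $P'_c$. Applied pointwise to $\mathbb C^n$-valued functions on the phase space of $B$, this matrix makes the Koopman operators of the two flows unitarily equivalent (compare [19] for Sunada pairs). The flows then have the same number of ergodic components, and one is mixing exactly when the other is. Thus, for transplantations of the form (1), the Neumann faces in Theorem 1 cannot be made Dirichlet, and the surfaces in Theorem 2 cannot all be made orientable.

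In conclusion, the spectrum of a connected billiard does not determine whether its flow is ergodic. This holds in the plane with mixed walls, and on surfaces with Dirichlet walls, where an ergodic billiard can share its spectrum with one having arbitrarily many components. For plane cavities with Dirichlet walls, the spectrum does not determine the volumes of the chaotic components. Whether it determines ergodicity in that class remains open, and a counterexample would need a mechanism other than (1).
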